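\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Exact scaling relation between fragment shapes and masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the power law of fragment shapes from a model of sequential cracking. A convex body is broken by straight cracks of random position and orientation, and each piece stops breaking with a fixed probability. We prove that the masses follow a power law with an exponent $\tau$, and that the shapes of small fragments converge to a law independent of the initial body. For planar fragments collected above a mass threshold, the shape parameter has a power law tail with exponent $\beta=\tau+2$. The measured shell exponent $\tau=1.35$ gives $\beta=3.35$, compared with $3.5\pm0.2$ observed for glass. In $d$ dimensions we obtain $\beta=3+(d-1)(\tau-1)$ whenever $\tau>2-2/d$. We also show that the rectangle model previously used for these data has no power law tail.
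\end{abstract}

\maketitle

How long a piece of debris stays in orbit, and what harm it does on impact, depends on its shape as well as on its mass. Breakup models for spacecraft take the distributions of both as empirical input \cite{nasa}. The rare, very elongated pieces are the hardest to sample, so a law connecting their abundance to the much better known mass distribution would be useful.

Fragment masses commonly obey $F(m)\sim m^{-\tau}$, with $\tau=1.35\pm0.02$ for shells \cite{shell,study}. Such laws arise in cascades with random stopping \cite{turcotte,kgb}. Kun {\it et al.}\ \cite{kun} introduced the shape parameter $S=AR_g/m$, where $A$ is the perimeter or surface of a fragment and $R_g$ its radius of gyration. They measured $f(S)\sim S^{-\beta}$ with $\beta=3.5\pm0.2$ for glass shells, which break along straight cracks, and obtained a similar value by simulating the repeated halving of rectangles. Later work reproduced the shapes of rock fragments with a simulated cascade \cite{dom15} and determined their average numbers of faces and vertices \cite{dom20}. Elongation under recursive division has recently been studied numerically \cite{vazquez}. Rigorous results exist for shape dependent breakup of rectangles \cite{cr} and for small cells of Poisson tessellations \cite{brt,bonnet}. To our knowledge, none of these works derives the tail exponent $\beta$ of the small fragments or relates it to $\tau$.

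In this paper we do both, for fragments of arbitrary convex polyhedral shape. We prove that $\beta$ is fixed by $\tau$, by the dimension, and by the way in which fragments too small to be counted are discarded. The relation contains no adjustable parameter.

A new model is needed, because halving rectangles cannot produce such a tail. In Ref.~\cite{kun} a side is halved with probability proportional to its length. For sides $a$ and $b$, the variable $j=\log_2(a/b)$ of either daughter increases by one with probability $1/(1+2^j)$ and otherwise decreases by one. This chain satisfies detailed balance with the weight
\[
w(j)=(2^{j/2}+2^{-j/2})\,2^{-j^2/2}.
\]
The probability of going from $j_0$ to $j$ in any given number of steps is therefore at most $w(j)/w(j_0)$. In every generation the aspect ratio has at most a log-normal tail, and the simulated value $\beta=3.8\pm0.3$ is an effective exponent.

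We keep the hierarchy of Ref.~\cite{kun} but allow all straight cracks. The primary fragment is a convex polytope $K\subset\mathbb R^d$ of unit density, where $d=2$ represents a piece of a shell. With probability $1-p$ a fragment is final. With probability $p$ it is cut in two by a random hyperplane, and both pieces continue independently. We write hyperplanes as $\langle z,u\rangle=r$ with $r>0$, and set $\Lambda=du\,dr$, where $du$ is the uniform probability on the unit sphere. The crack is drawn from $\Lambda$, conditioned to hit the fragment. This is the cutting rule of STIT tessellations \cite{nw}. Restricted to the two axis directions, it would again select the sides of a rectangle in proportion to their length.

Fragments are counted if their size $\ell$ exceeds a threshold $\varepsilon$. We consider $\ell=R_g$, $\ell=m^{1/d}$ and $\ell=\rho$, the radius of the largest inscribed ball. A shape is a polytope up to rigid motions and dilations. The shape distribution is the mean number of counted fragments with shape in a given set, divided by the mean number $N(\varepsilon)$ of all counted fragments.

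Our result is the following theorem. {\it For each $d\ge2$ there are $p_d\in[1/2,1)$, with $p_2=1/2$, and a continuous function $\tau(p)$ mapping $(p_d,1)$ onto $(2-2/d,2)$, such that for $p_d<p<1$, every $K$ and each choice of $\ell$:

(i) $N(\varepsilon)\,\varepsilon^{d(\tau-1)}$ has a finite positive limit as $\varepsilon\to0$.

(ii) The shape distribution converges in total variation to a law that does not depend on $K$.

(iii) Under this law, $s^{\beta-1}\,{\rm Prob}(S>s)$ has a finite positive limit as $s\to\infty$, where}
\begin{equation}
\beta=\begin{cases}
3, & \ell=R_g,\\
3+(d-1)(\tau-1), & \ell=m^{1/d},\\
3+d(\tau-1), & \ell=\rho .
\end{cases}\label{main}
\end{equation}
For a mass threshold, (i) and (iii) are the cumulative forms of $F(m)\sim m^{-\tau}$ and $f(S)\sim S^{-\beta}$. In the plane they hold for all $1/2<p<1$ and give
\begin{equation}
\beta=\tau+2.\label{plane}
\end{equation}
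The mechanism is simple. Among fragments of a given length, needles with $S>s$ have frequency of order $s^{-2}$. Their mass is reduced by a factor $s^{d-1}$, so to be counted they must be longer than compact pieces. Longer pieces are rarer, by an amount that $\tau$ controls.

The proof has four steps. We express the fragment counts through a linear semigroup, show that it has a spectral gap, deduce (i) and (ii), and finally count the needles. Throughout, $D$ is the diameter of a polytope, $n$ its number of facets, and $B_r$ the ball of radius $r$ about the origin. The constants $c,C>0$ may depend on $d$, $p$, $K$ and fixed exponents.

For the first step, let $W(P)$ be the $\Lambda$-measure of the hyperplanes that hit $P$. It is half the mean width, so it is increasing and continuous in $P$, and $cD\le W\le D$. The final state is unchanged if each fragment is cut at rate $W$ and stops at rate $\lambda W$, where $\lambda=(1-p)/p$. Let hyperplanes be born as a Poisson process of intensity $\Lambda\,dt$, and let $Z_t$ be the cell containing the origin at time $t$. Until it stops, the fragment containing the origin evolves as $K\cap Z_t$. The law of the process $(Z_t)$ is invariant under $Z_t\mapsto LZ_{Lt}$, a property also exploited in Ref.~\cite{mn}.

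By the Mecke formula \cite{lp}, the law of $Z_t$ is
\begin{equation}
\pi_t(dP)=\frac{t^n}{n!}\,e^{-tW(P)}\Lambda^n(dP),\label{mecke}
\end{equation}
where $P$ is described by its $n$ facet hyperplanes. Given $Z_t=P$, the facets have independent uniform birth times in $[0,t]$. The other hyperplanes form the original Poisson process restricted to those missing $P$. We also need a bound on diameters. The hyperplanes born by time $t$ that miss $B_r$ enclose a cell around the origin with
\begin{equation}
D\le C(r+\zeta/t),\label{diam}
\end{equation}
where $\zeta$ is the maximum of $2d$ independent unit exponential variables. To see this, take a small cap around each of the $2d$ coordinate directions, and keep only the nearest such hyperplane with normal in each cap.

For $L\ge1$ and a polytope $P$ with the origin in its interior, define
\[
T_Lf(P)=\E\Big[f\big(L(P\cap Z_{L-1})\big)\,e^{-\lambda\int_0^{L-1}W(P\cap Z_t)dt}\Big].
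\]
Scaling and the Markov property give $T_LT_{L'}=T_{LL'}$. Define a measure by $\mu_L(f)=\int_K\E\,T_Lf(O(K-x))\,dx$, where $O$ is a uniform random rotation. A sum over fragments is an integral over tagged points $x$ with weight $1/m$. Hence, for $\varphi\ge0$ invariant under rigid motions,
\begin{equation}
\E\sum_{\rm final}\varphi=\lambda\int_1^\infty\! dL\,L^{d-1}\!\int\varphi\Big(\frac PL\Big)\frac{W(P)}{m(P)}\,\mu_L(dP).\label{count}
\end{equation}

In the second step we study $T_L$ on $L^1(\pi)$, where $\pi=\pi_\kappa$ and $\kappa=1+\lambda/2$. Starting from $\pi$ amounts to running $Z_t$ from time $\kappa$ to time $\theta=\kappa+L-1$. Since $LZ_\theta$ has law $\pi_{\theta/L}$, Eq.~(\ref{mecke}) gives $\int T_Lf\,d\pi=\int fg_L\,d\pi$ with
\begin{align}
g_L(P)={}&\Big(\frac{\theta}{\kappa L}\Big)^n e^{\lambda(L-1)W(P)/2L}\nonumber\\
&\times\E\Big[e^{-\lambda\int_\kappa^\theta W(Z_t)dt}\,\Big|\,Z_\theta=P/L\Big].\label{g}
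\end{align}
Because $Z_t\supset P/L$, the second half $[\theta',\theta]$ of the time interval, with $\theta'=(\kappa+\theta)/2$, cancels the growing exponential. Thus $g_L\le1$, and $T_L$ is a positive contraction. It is strongly continuous in $\ln L$, since $T_Lf\to f$ pointwise as $L\to1$ for bounded continuous $f$.

Define $\eta\ge0$ by $\|T_L\|=L^{-\eta+o(1)}$, and put
\[
U(x)=\E\,e^{-\lambda\int_1^xW(Z_t)dt},\qquad x\ge1.
\]
By scaling, $U(\theta/\kappa)=\int T_L1\,d\pi\le\|T_L\|$. Jensen's inequality then gives $\eta\le\lambda\,\E W(Z_1)$. Assume for now that $\eta<2$; we determine below when this holds. Fix $\eta'<\eta$ with $1+\eta'/2>\eta$, so that $U(x)\le Cx^{-\eta'}$.

The obstacle to a spectral gap is that a fragment can retain an old facet for a long time. To control this, let $H$ be a half-space whose boundary contains the origin. Define $U_+$ like $U$, with $Z_t\cap H$ in place of $Z_t$, and set $U_+(x)=1$ for $x<1$. We have $W(Z_t)\le W(Z_t\cap H)+W(Z_t\cap(-H))$. The exponential weights of the two halves both increase when hyperplanes are added. Increasing functions of a Poisson process are positively correlated (the Harris--FKG inequality, Theorem 20.4 of Ref.~\cite{lp}). Therefore
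\begin{equation}
U_+(x)\le U(x)^{1/2}\le Cx^{-\eta'/2},\qquad x\ge1.\label{fkg}
\end{equation}

Split $T_L=T'_L+T''_L$, where $T'_L$ is the contribution of the event $Z_{L-1}\subset P$, on which all old facets have disappeared. On this event the exponential weight is at most $e^{-\lambda(L-1)W(Z_{L-1})}$. For $L\ge2(1+\lambda)/\lambda$, Eq.~(\ref{mecke}) then yields $\|T'_Lf\|_\infty\le\|f\|_1$. Hence $T'_L$ is weakly compact on $L^1(\pi)$.

The norm of $T''_L$ is bounded by the supremum over $P$ of Eq.~(\ref{g}) with the extra condition $t_1\le\kappa$, where $t_1<t_2$ are the two earliest birth times of the facets. Their joint density is at most $n^2/\theta^2$. Before time $t_2$ only one facet is present, and its half-space contains some $H$. Restoring the hyperplanes that hit $P/L$ only shrinks the cell. Thus, for $t<t_2$, the conditioned cell contains the intersection of $H$ with an unconditioned copy of $Z_t$. We use $[\theta',\theta]$ to cancel the exponential as before. For $L\ge2$ the ratio $\theta/\kappa L$ is bounded away from one, so $n^2(\theta/\kappa L)^n\le C$. With Eq.~(\ref{fkg}) this gives
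\begin{equation}
\|T''_L\|\le\frac C{\theta^2}\int_0^\theta U_+\Big(\frac{\min(t_2,\theta')}{\kappa}\Big)dt_2\le CL^{-1-\eta'/2}.\label{old}
\end{equation}

A product of two weakly compact operators on $L^1$ is compact \cite{ds}. So $T_L^k$ differs from a compact operator by terms containing at most one factor $T'_L$. Their total norm is at most $\|T''_L\|^k+k\|T''_L\|^{k-1}$. The essential spectral radius of $T_L$ is thus at most $\|T''_L\|$, which for large $L$ is smaller than the spectral radius $L^{-\eta}$. The semigroup is also irreducible: if $f\ge0$ is nonzero and supported on polytopes inside $B_R$, then $T'_Lf(P)>0$ for all $P\supset B_{R/L}$.

We now apply the Perron--Frobenius theorem for semigroups (Theorem VI.3.5 of Ref.~\cite{en}). It states that a positive, irreducible, strongly continuous semigroup on a Banach lattice, with essential growth bound below its growth bound, converges in norm after division by its growth. The limit has rank one and strictly positive factors. Hence
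\begin{equation}
L^\eta T_Lf\to\chi\int f\psi\,d\pi\label{pf}
\end{equation}
in operator norm, with $\chi\in L^1(\pi)$ and $\psi\in L^\infty(\pi)$ positive almost everywhere. Normalizing $\int\chi\,d\pi=1$, we get $L^\eta g_L\to\psi$ in $L^\infty(\pi)$. In particular $\psi$, like $g_L$, is invariant under rigid motions.

We shall need the lower bound
\begin{equation}
\psi(P)\ge c_R>0\quad\mbox{if } n\le d+2,\ D\le R.\label{low}
\end{equation}
Let $f\ge0$ be supported on such polytopes. Choose $\delta$ so that the set of $P$ with $B_\delta\subset P\subset B_{1/\delta}$ has positive measure, and take $L>\max(2,R/\delta)$. On this set Eq.~(\ref{mecke}) gives $T'_Lf\ge e^{-\lambda L/\delta}(2\kappa)^{-d-2}\int f\,d\pi$. Inserting this into $\int f\psi\,d\pi=L^\eta\int\psi\,T_Lf\,d\pi$ proves Eq.~(\ref{low}).

The third step transfers Eq.~(\ref{pf}) to the fixed body $K$. Call a cell a corner cell if it has facets in at least two facets of $K$. Descendants of other cells are never corner cells. For $k\ge1$, let $\xi_k$ be the part of $\mu_{2^k}$ from cells that are corner cells at $L=2^{k-1}$ but not at $L=2^k$. Then
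\[
\mu_L=\sum_{2^k\le L}\xi_kT_{L/2^k}+\mu'_L,
\]
where $\mu'_L$ comes from cells that were still corner cells at the last dyadic value of $L$.

We claim that $d\xi_k/d\pi\le C4^{-k}$. Put $L=2^k$ and $t=L-1$. Given that the cell is $P/L$, Eq.~(\ref{diam}) bounds the diameter of its ancestor at the previous dyadic value by $\delta=C(D(P)+\zeta)/L$. For $k=1$ this is trivial. The ancestor is a corner cell, so the tagged point $x$ lies within $\delta$ of two facets of $K$. Such points fill a volume of at most $C\delta^2$. This bounds the density with respect to $\pi_{t/L}$ of the cells having no facet in $\partial K$.

If the cell has one facet in a facet $F$ of $K$, split $dx$ into the distance from $F$ and the position parallel to $F$. The distance and the rotation $O$ distribute the hyperplane of $F$ according to $\Lambda$, and the parallel position is confined to an area $C\delta$. In Eq.~(\ref{mecke}), one of the $n$ factors $t$ is thus replaced by $C\delta$. Including the exponential weight, we find
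\[
\xi_k(dP)\le C\,\E\Big[\delta^2+\frac{n\delta}t\Big]e^{-\lambda tW(P)/L}\,\pi_{t/L}(dP).
\]
Since $W(P)\le LW(K)$, the density with respect to $\pi$ is at most $CL^{-2}n\kappa^{-n}(1+W)^2e^{-\lambda W/2}$. This proves the claim. As $\eta<2$, Eq.~(\ref{pf}) and dominated convergence now give
\begin{equation}
L^\eta\,\frac{d(\mu_L-\mu'_L)}{d\pi}\to c_K\psi\quad\mbox{in }L^\infty(\pi),\label{conv}
\end{equation}
with $0<c_K=\sum_k2^{k\eta}\xi_k(\chi)<\infty$.

The remainder $\mu'_L$ is negligible. Its contribution to the $L$-integrand of Eq.~(\ref{count}) is at most the mean sum of $W$ over the corresponding cells of the Poisson pattern in $K$. Now let $\delta=L^{\iota-1}$ with $\iota>0$ small. Cover $K$ by $O(L^d)$ balls of radius $1/L$ and apply Eq.~(\ref{diam}) to each. At the last dyadic value all cells then have $D\le\delta$, except on an event of probability $O(L^de^{-cL^\iota})$. This event contributes $O(1)$ in total, because the moments of the number of cells grow polynomially.

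Otherwise the corner cells lie in $O(\delta^{2-d})$ balls of radius $\delta$, each meeting $O((L\delta)^d)$ cells on average. The integrand is therefore $O(L^d\delta^3)$. It vanishes unless $\delta>\varepsilon$, because $\ell\le D$. The total is $O(\varepsilon^{-(d-2+3\iota)/(1-\iota)})$. For small $\iota$ this is $o(\varepsilon^{-q})$, where $q=d-\eta$.

The measure $\pi/m$, taken modulo translations, is a multiple of the law $Q$ of the typical Poisson cell \cite{sw}. All moments of $D$ are finite under $Q$, as Eqs.~(\ref{diam}) and (\ref{cell}) below show. We insert Eq.~(\ref{conv}) into Eq.~(\ref{count}) and integrate over $L<\ell(P)/\varepsilon$. Uniformly over sets $\mathcal S$ of shapes, the mean number of counted fragments with shape in $\mathcal S$ is
\begin{equation}
\varepsilon^{-q}\Big(c\int_{\mathcal S}\ell^{\,q}\,W\psi\,dQ+o(1)\Big).\label{law}
\end{equation}
Only $c$ and the error depend on $K$. This proves (i) and (ii), with $\tau-1=q/d$.

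To find the range of $\tau$, note that for $0<\gamma<1$ the two daughters of a fragment of unit mass satisfy
\[
\frac2{1+d\gamma}\le\E(m_1^\gamma+m_2^\gamma)\le2^{1-\gamma}.
\]
The upper bound is concavity. For the lower bound, a daughter occupying a fraction $y$ of the width normal to the crack contains a copy of the parent scaled by $y$, and $y$ is uniform. Summing the upper bound over generations shows that $\E\sum m^\gamma<\infty$ for $\gamma>\log_2(2p)$. Hence, whenever $\eta<2$,
\begin{equation}
\tau\le1+\log_2(2p)<2.\label{taumax}
\end{equation}
The lower bound shows that $\E\sum m^\gamma=\infty$ for $\gamma=(2p-1)/d$ and any primary fragment. If the primary fragment is drawn from $Q$, then $\mu_L$ is a multiple of $\pi T_L$, and Eq.~(\ref{count}) bounds this sum by $C\int L^{d-1-d\gamma}\|T_L\|\,dL$. Without any assumption on $\eta$, it follows that $\eta\le d-(2p-1)$. For $d=2$ we thus have $\eta<2$ for all $p>1/2$.

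In any dimension, $\tilde\eta=\liminf_{x\to\infty}[-\ln U(x)/\ln x]$ is a nondecreasing concave function of $\lambda$, bounded by $\lambda\,\E W(Z_1)$, and hence continuous. It is never smaller than $\eta$, and by Eq.~(\ref{pf}) it equals $\eta$ when $\eta<2$. So $\eta<2$ holds on an interval $(p_d,1)$, on which $\tau$ is continuous, and $\tau\to2$ as $p\to1$. At the lower end, either $\eta\to2$ by continuity, or $p_d=1/2$ and $\tau\to1$ by Eq.~(\ref{taumax}). The latter forces $d=2$. In both cases $\tau\to2-2/d$, as stated.

The last step is to extract the tail from Eq.~(\ref{law}). By Theorem 10.4.6 of Ref.~\cite{sw}, the typical cell, centered at its inscribed ball, is
\begin{equation}
P=\rho\Delta\cap\bigcap_j\{\langle z,w_j\rangle\le\rho+r_j\}.\label{cell}
\end{equation}
Here $\Delta$ is the simplex $\{\langle z,u_i\rangle\le1,\ i=0,\dots,d\}$, and the three ingredients are independent. The radius $\rho$ is exponential with rate $\kappa$. The pairs $(w_j,r_j)$ are Poisson with intensity $\kappa\Lambda$. The unit vectors $u_i$ have a joint density proportional to the volume of their convex hull, restricted to hulls containing the origin.

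Let $h$ be the distance from the origin to the boundary of this hull. By polarity $\Delta\subset B_{1/h}$. For convex bodies $A/m\le d/\rho$, so $S\le dD/\rho$. Moreover $D\le C(\rho+\zeta)$ by Eq.~(\ref{diam}), with $\zeta$ depending only on the $(w_j,r_j)$. For large $s$, the event $S>s$ therefore implies
\begin{equation}
h\le2d/s,\qquad\rho\le C\zeta/s,\qquad D\le C\zeta.\label{dom}
\end{equation}

We first prove that, for $0\le\gamma<1$,
\begin{equation}
\int_{S>s}Wm^\gamma\,dQ\le Cs^{-2-(d-1)\gamma}.\label{mom}
\end{equation}
Let $M_i=|\det(u_j)_{j\ne i}|$ and $M=\sum M_i$. The hull has volume $M/d!$, and $\min M_i\le Ch$. Using $\sum M_iu_i=0$ and the coordinates $\langle z,u_i\rangle$, $i\ge1$, we get $m(\Delta)=M^d/(d!\prod M_i)$.

Uniform unit vectors can be generated as directions of Gaussian vectors conditioned to have lengths in $[1,2]$, which changes each $M_i$ by a bounded factor. Without the conditioning, the signed minors of the Gaussian vectors form a rotation invariant vector in $\mathbb R^{d+1}$. We write it as $Gv$, with $v$ uniform on the unit sphere and independent of the length $G$. Then
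\begin{align*}
&\E[m(\Delta)^\gamma;\,h\le2d/s]\\
&\le C\,\E\Big[G^{1-\gamma}\prod_i|v_i|^{-\gamma};\,\min_i|v_i|\le\frac C{sG}\Big]\le Cs^{\gamma-1}.
\end{align*}
Also $\E[\zeta\rho^{d\gamma};\rho\le C\zeta/s]\le Cs^{-1-d\gamma}$. Since $m\le\rho^dm(\Delta)$, these two bounds and Eq.~(\ref{dom}) give Eq.~(\ref{mom}).

For the exact asymptotics, label the $u_i$ so that the facet of their hull nearest to the origin is opposite $u_0$, and let $\nu$ be its outer normal. For $i\ge1$ write $u_i=h\nu+\sqrt{1-h^2}\,\omega_i$, with unit vectors $\omega_i\perp\nu$. The Jacobian is a constant times $(1-h^2)^{(d^2-2d-1)/2}$ times the $(d-1)$-volume of the hull of the $\omega_i$ \cite{miles}. The joint density of $(h,\nu,\omega,u_0)$ is thus bounded for $h\le1/2$ and converges almost everywhere as $h\to0$. The limit is positive when the $\omega_i$ surround the origin and $\langle u_0,\nu\rangle<0$, and zero otherwise. We need only consider the first case.

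Substitute $\rho=x/s$ and $h=y/s$, which produces the factor $s^{-2}$. Let $s\to\infty$ with all other variables fixed, and call the cell $P_s$. In the coordinates $z=z_1\nu+z_\perp/s$, it converges to the truncated cone
\[
0\le z_1\le l,\qquad\langle z_\perp,\omega_i\rangle\le x-yz_1\quad(i=1,\dots,d).
\]
Here $l=\min(x/y,b)$, and $b$ is the distance in direction $\nu$ to the first hyperplane $\langle z,w_j\rangle=r_j$. Thus $P_s$ is a needle collapsing to the segment $[0,l\nu]$. It eventually has $d$ lateral facets and a fixed number, one or two, of end facets. The quantities $W$, $R_g$, $s^{d-1}m$ and $s^{d-2}A$ have positive limits, and so does $S/s$. The limit of $S/s$ is homogeneous of degree $-1$ in $(x,y)$. It therefore equals one only on a null set, and exceeds one on a set of positive measure.

For fixed $L$, the weight $g_L(P_s)$ converges as well. In Eq.~(\ref{g}), the conditioned cell $Z_t$ is the cell of the Poisson hyperplanes missing $P_s/L$, intersected with the half-spaces of the facets born by time $t$. Using the same Poisson process for all $s$, the first cell is almost surely constant for large $s$ and contains the limiting segment in its interior. If a lateral facet is not yet born, the limiting half-spaces have a common interior point in that cell, since any $d-1$ of the $\omega_i$ are linearly independent. The intersection then converges. If all lateral facets are present, it converges to a segment of the axis. In both cases $W(Z_t)$ converges, and bounded convergence applies.

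Now put $\sigma=\tau-1<1$ and consider, for $\ell=m^{1/d}$,
\[
I(s)=s^2\int_{S>s}(s^{d-1}m)^\sigma\,W\psi\,dQ .
\]
Replace $\psi$ by $L^\eta g_L$ and truncate $(s^{d-1}m)^\sigma$ at a level $J$. The modified integral converges as $s\to\infty$, since by Eq.~(\ref{dom}) its integrand is dominated by a multiple of $\zeta\,{\bf 1}\{x\le C\zeta,\ y\le2d\}$. By Eq.~(\ref{mom}) with $\gamma=\sigma$ and with some $\gamma\in(\sigma,1)$, the modification changes $I(s)$ by at most
\[
C\|\psi-L^\eta g_L\|_\infty+CJ^{1-\gamma/\sigma},
\]
uniformly in $s$. This is arbitrarily small, so $I(s)$ has a finite limit. The limit is positive by Fatou's lemma and Eq.~(\ref{low}). In view of Eq.~(\ref{law}), this proves $\beta-1=2+(d-1)\sigma$.

For $\ell=R_g$ and $\ell=\rho$, the factor $(s^{d-1}m)^\sigma$ is replaced by $R_g^q$ and by $(s\rho)^q=x^q$, respectively. Both converge and are at most $C\zeta^q$, so the same argument applies without truncation. It gives $\beta-1=2$ and $\beta-1=2+q$, which completes the proof of Eq.~(\ref{main}).

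In the shell experiments, pieces below a few pixels in area were discarded \cite{study}. This is a mass threshold, so Eq.~(\ref{plane}) applies. With $\tau=1.35\pm0.02$ it gives $\beta=3.35\pm0.02$, inside the range $3.5\pm0.2$ measured for glass \cite{kun}. The agreement should be read with caution. The theorem concerns mean counts of small flat fragments, while the measured sample includes large splinters from radial cracks. For the same reason, our result does not address the self-affine law $m\sim R_g^{3/2}$ of those splinters.

The model can also be excluded by data. It requires $3<\beta<4$ for every $p>1/2$, and so it cannot describe the value $6.8$ found for egg-shells, whose cracks branch and merge \cite{kun}. A further test needs no new experiment: applying the three thresholds to one set of scanned planar fragments should give the exponents $3$, $\tau+2$ and $2\tau+1$.

To summarize, straight random cracks drive the small fragments of any convex polytope to a limiting shape distribution with an exact power law tail. The tail comes from needles, and its exponent is determined by the mass exponent through Eq.~(\ref{main}). The result covers all $1<\tau<2$ in the plane and $4/3<\tau<2$ in three dimensions. A closed form for $\tau(p)$, and the range $\tau\le2-2/d$ for $d\ge3$, remain open. Where this cracking mechanism applies, debris models can obtain the tail exponent of the shapes from the mass distribution instead of fitting it separately.

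\end{document}
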